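# One exterior measurement determines the order, conductivity, domain and potential of a fractional parabolic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Senapati proved that the partial exterior Dirichlet-to-Neumann map of $(\partial_t-\operatorname{div}A(x)\nabla)^s+q(x,t)$ determines $q$, when the order $s$, the Lipschitz matrix $A$ and the domain $\Omega$ are known. We prove that the response to one fixed smooth exterior datum determines $s$, $A$, $\Omega$ and the bounded time-dependent potential $q$ simultaneously, up to the unavoidable change of variables. This holds in every dimension, with no eigenvalue condition and no geometric assumption. For $n\ge3$ it fails if "Lipschitz" is replaced by "Hölder of every order less than one". With all data, a drift is determined as well.

## 1. Introduction

### Setting

Fix $n\ge1$ and $T>0$. Coefficients and solutions are real. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ inner products and norms. A *system* $\mathcal S=(s,A,\Omega,q)$ consists of:

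- an order $s\in(0,1)$;
- a symmetric, bounded, uniformly elliptic, Lipschitz matrix field $A$ on $\mathbb R^n$;
- a nonempty bounded open set $\Omega\subset\mathbb R^n$;
- a potential $q\in L^\infty(\Omega\times(0,T))$, extended by zero.

Put $L=-\operatorname{div}(A\nabla)$ and $\mathcal H=\partial_t+L$. Let $W$ be an open ball with $\overline W\cap\overline\Omega=\emptyset$. For a smooth $f$ supported in $\overline W\times[0,T)$, consider

$$
(\mathcal H^s+q)u=0\ \text{ in }\Omega\times(0,T),\qquad u=f\ \text{ in }(\mathbb R^n\setminus\overline\Omega)\times(0,T),\qquad u=0\ \text{ for }t\le0. \tag{1.1}
$$

We use the weak formulation of [BS], recalled in Section 2. The measurement is the distribution $\Lambda f=\mathcal H^su$ on $(\mathbb R^n\setminus\overline\Omega)\times(0,T)$.

For an open set $V\supset W$, call two systems *$V$-equivalent* if $s_1=s_2$ and there is a bi-Lipschitz $C^{1,1}$ diffeomorphism $\Phi$ of $\mathbb R^n$ such that

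$$
\Phi|_V=\mathrm{id},\qquad \det D\Phi=1,\qquad A_2\circ\Phi=D\Phi\,A_1\,D\Phi^{\mathsf T}, \tag{1.2}
$$

$$
\Phi(\overline{\Omega_1})=\overline{\Omega_2},\qquad q_2(\Phi(x),t)=q_1(x,t)\ \text{ a.e.} \tag{1.3}
$$

In that case $v\mapsto v\circ\Phi^{-1}$ is unitary and carries $L_1$ to $L_2$. So $V$-equivalent systems produce the same exterior measurements in $V$ for every $f$.

### The best previous results

*Known principal part.* For $A=I$, Lai, Lin and Rüland [LLR] recovered a bounded $q$ from infinitely many measurements, and gave a single-measurement result for continuous $q$. Banerjee and Senapati [BS, Theorems 1.1 and 1.2] treated a known Lipschitz $A$. They recovered $q$, and also a drift, from infinitely many measurements. Both papers assume that $0$ is not a Dirichlet eigenvalue. Lai, Lin and Yan [LLY] recovered lower order perturbations of sums of fractional parabolic operators.

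*Unknown principal part, no potential.* Lin, Lin and Uhlmann [LLU1, LLU2] reduced the recovery of $A$ to the local parabolic Calderón problem, using all data and coefficients that agree in the exterior. Lin [Li] treated smooth closed manifolds. For the different equation $\partial_t^\beta u+(-\Delta_g)^\alpha u=F$, one suitable source determines a smooth manifold [HLYZ, LW].

*The elliptic analogue.* Exterior data determine a smooth metric when there is no potential [FGKRSU]. Feizmohammadi, Krupchyk and Uhlmann [FKU] recently recovered a smooth metric and a smooth potential together, on a closed manifold, from the full local Cauchy data set. They also announce a Euclidean version.

*Gel'fand's problem.* Recovery of a metric from local spectral data is known for metrics in the Zygmund class $C^2_*$ [AKKLT]. Honda and Lu [HL] reached Lipschitz metrics under a synthetic lower Ricci bound, which prevents geodesics from branching.

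### New results

We first construct the datum. Choose a sequence $0\le\phi_k\in C_c^\infty(W)$, $k\ge1$, with $\|\phi_k\|=1$, whose span is dense in $H^1_0(W)$ and in which every term occurs infinitely often. This is possible because every test function is a difference of nonnegative ones. Choose $0\le\chi\in C_c^\infty((\frac12,1))$ with $\|\chi\|=1$. Put

$$
\delta_k=2^{-k}T,\qquad \chi_k(t)=\delta_k^{-1/2}\chi(t/\delta_k),\qquad f_*(x,t)=\sum_{k\ge1}a_k\phi_k(x)\chi_k(t), \tag{1.4}
$$

where $a_k>0$, $a_{k+1}\le4^{-k}a_k$ and $a_k\|\phi_k\chi_k\|_{C^k}\le2^{-k}$. The series converges in $C^\infty$. The function $f_*$ is nonnegative, is supported in $\overline W\times[0,T/2]$, and does not depend on the system.

**Theorem 1.** *Let $\mathcal S_1,\mathcal S_2$ be systems with $\overline W\cap\overline{\Omega_j}=\emptyset$, and let $0<\varepsilon<T/2$.*

*(a) If $\Lambda_1f_*=\Lambda_2f_*$ on $W\times\big((0,\varepsilon)\cup(T-\varepsilon,T)\big)$, then the systems are $W$-equivalent.*

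*(b) Let $W'$ be any nonempty open subset of $\mathbb R^n\setminus(\overline{\Omega_1}\cup\overline{\Omega_2})$. Suppose that $s_1=s_2$, and that $A_1=A_2$ on a connected open set $V\supset W\cup W'$. If $\Lambda_1f_*=\Lambda_2f_*$ on $W'\times(T-\varepsilon,T)$, then the systems are $V$-equivalent.*

*In both cases, if $A_1$ and $A_2$ are scalar, then $\Phi=\mathrm{id}$.*

Part (a) assumes no agreement between the two systems, not even on $W$. The special case $V=\mathbb R^n$, $\Omega_1=\Omega_2$ of part (b) already implies [BS, Theorem 1.1] after a shift in time, since $f_*$ is a limit of data in $C_c^\infty(W\times(0,T))$. It needs only one datum, observed during an arbitrarily short final interval.

When $s>1/2$ we may add a term $b\cdot\nabla u$ to (1.1). Here $b\in L^\infty(\mathbb R^n\times(0,T);\mathbb R^n)$ is assumed to satisfy

$$
\|b(\cdot,t)\phi\|_{H^{1-s}}\le C\|\phi\|_{H^{1-s}}\quad\text{for all }\phi\in H^{1-s}(\mathbb R^n)\text{ and a.e. }t. \tag{1.5}
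$$

This is the estimate used in [BS] for drifts in $L^\infty_tW^{1-s,\infty}_x$. When $s\le1/2$ we set $b=0$.

**Theorem 2.** *Allow drifts $b_1,b_2$. Assume the hypotheses of Theorem 1(a) or 1(b), with $f_*$ replaced by every $f\in C_c^\infty(W\times(0,T))$. Then the same conclusion holds, and $b_2(\Phi(x),t)=D\Phi(x)b_1(x,t)$ a.e. in $\Omega_1\times(0,T)$.*

The geometric ingredient is a Gel'fand theorem for Lipschitz coefficients with no curvature hypothesis.

**Theorem 3.** *Let $A_1,A_2$ be symmetric, bounded, uniformly elliptic and Lipschitz, and let $V\neq\emptyset$ be open. Suppose that $(L_1+\lambda)^{-1}\phi=(L_2+\lambda)^{-1}\phi$ on $V$ for all $\phi\in L^2(V)$ and $\lambda>0$. Then there is a bi-Lipschitz $C^{1,1}$ diffeomorphism $\Phi$ satisfying (1.2).*

Here and below, $L^2(E)$ is regarded as a subspace of $L^2(\mathbb R^n)$. Finally, the regularity in Theorem 1 is optimal in the Hölder scale.

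**Theorem 4.** *Let $n\ge3$, and let $s,\Omega,W$ be as above. There are a symmetric, bounded, uniformly elliptic $A\in\bigcap_{\alpha<1}C^{0,\alpha}$ and a nonzero $q\in L^\infty(\Omega\times(0,T))$ such that $(s,A,\Omega,0)$ and $(s,A,\Omega,q)$ give the same $\Lambda f_*$ in the whole exterior.*

To our knowledge these four theorems are new. In particular, we know of no earlier simultaneous recovery of $A$ and $q$ in (1.1), even for smooth coefficients and infinitely many measurements.

### Method and credit

A moment argument shows that the measurement determines, on the observation set, the heat evolution of almost every time slice $u(\cdot,r)$. The interior reacts only weakly to a very short pulse. Hence suitable averages of early slices converge to the functions $\phi_k$, whatever $q$ is. This separates $A$ from $q$, although time-translation invariance is not available. Theorem 3 then gives $A$, and positivity of the solution gives $\Omega$ and $q$.

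The moment argument comes from [GU, FGKU, LLU1]. Sources made of infinitely many pulses appear in [HLYZ]. Recovering a potential by dividing by one solution is the strategy of [GRSU]. Theorem 3 builds on the boundary control method [BK] and Tataru's unique continuation theorem [Ta]. Theorem 2 uses Runge approximation as in [GSU, CLR].

### Standard facts

For bounded measurable, symmetric, uniformly elliptic $A$, we have $D(L^{s/2})=H^s$ by interpolation. The kernel of $e^{-\tau L}$ has integral one and satisfies two-sided Gaussian bounds [Ar]. In particular,

$$
\|1_Ee^{-\tau L}1_{E'}\|_{L^2\to L^2}\le Ce^{-c/\tau}\quad\text{if }\operatorname{dist}(E,E')>0. \tag{1.6}
$$

Nash's estimate [Na] gives, for some $\vartheta>0$,

$$
|e^{-\tau L}m(x)-e^{-\tau L}m(y)|\le C\|m\|_\infty\big(|x-y|/\sqrt\tau\big)^\vartheta. \tag{1.7}
$$

If $A$ is Lipschitz, then $D(L)=H^2$. Moreover, a solution of $(L+\lambda)w=0$ in a connected open set vanishes identically if it vanishes on a nonempty open subset [Hö, §17.2].

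## 2. The forward problem

In this section $A$ need only be measurable. Let

$$
\mathbb H^s=L^2(\mathbb R;H^s(\mathbb R^n))\cap H^{s/2}(\mathbb R;L^2(\mathbb R^n)),\qquad X=\{v\in\mathbb H^s:\operatorname{supp}v\subset\overline\Omega\times[0,T]\}.
$$

The space $X$ is stable under $v\mapsto v^\pm$ and under multiplication by smooth functions of $t$. Since $s/2<1/2$, it is also stable under multiplication by $1_{\{t<\delta\}}$ [LM, Ch. 1, §11].

Write $P_\tau u(t)=e^{-\tau L}u(t-\tau)$ and $c_s=s/\Gamma(1-s)$. For $\mu\ge0$ and $u,\varphi\in\mathbb H^s$, the spectral theorem gives

$$
\mathcal E_\mu(u,\varphi):=\langle(\mathcal H+\mu)^su,\varphi\rangle=c_s\int_0^\infty(u-e^{-\mu\tau}P_\tau u,\varphi)\,\frac{d\tau}{\tau^{1+s}}. \tag{2.1}
$$

The integral converges absolutely, because $\int_0^\infty|1-e^{-\tau z}|\tau^{-1-s}d\tau\le C|z|^s$ for $\operatorname{Re}z\ge0$. Put $\mathcal E=\mathcal E_0$. This form is *causal*: $\mathcal E(u,\varphi)=0$ if $u$ is supported in $\{t\ge\delta\}$ and $\varphi$ in $\{t\le\delta\}$.

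For $v,\varphi\in X$ set

$$
\ell(v,\varphi)=\int_0^T\langle\nabla v,b\varphi\rangle_{H^{s-1},H^{1-s}}\,dt+(qv,\varphi),\qquad \mathcal B=\mathcal E+\ell.
$$

A *solution* is a function $u=f+v$ with $v\in X$ and

$$
\mathcal B(v,\varphi)=-\mathcal E(f,\varphi)\quad\text{for all }\varphi\in X. \tag{2.2}
$$

As in [BS], the solution is cut off at $t=T$. By causality this affects nothing at earlier times. The right side of (2.2) equals $(F,\varphi)$, where

$$
F=c_s1_{\overline\Omega\times[0,T]}\int_0^\infty P_\tau f\,\frac{d\tau}{\tau^{1+s}},\qquad \|F\|_{L^2(t<\delta)}\le C\|f\|_{L^2(t<\delta)}. \tag{2.3}
$$

The bound follows from (1.6), with $C$ independent of $\delta$.

**Lemma 2.1.** *The maps $v\mapsto\mathcal B(v,\cdot)$ and $w\mapsto\mathcal B(\cdot,w)$ are isomorphisms $X\to X^*$. In particular, the eigenvalue condition of [BS] always holds. For small $\delta>0$, the solution of (2.2) satisfies*

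$$
\|v\|_{L^2(t<\delta)}\le C\delta^s\|f\|_{L^2(t<\delta)}. \tag{2.4}
$$

*Proof.* Let $v\in X$ and $\tilde v=e^{-\mu t}v$. Since $e^{-\mu\tau}P_\tau\tilde v=e^{-\mu t}P_\tau v$, we have

$$
\mathcal B(v,e^{-2\mu t}v)=\mathcal E_\mu(\tilde v,\tilde v)+\ell(\tilde v,\tilde v).
$$

For $\operatorname{Re}z\ge0$ we have $\operatorname{Re}z^s\ge\cos(\pi s/2)|z|^s$. By (1.5) and interpolation, $|\ell(\tilde v,\tilde v)|\le\eta\|\tilde v\|_{\mathbb H^s}^2+C_\eta\|\tilde v\|^2$ for every $\eta>0$; here we use that $1-s<s$ when $b\neq0$. So there are $c,\mu_0>0$ with

$$
\mathcal B(v,e^{-2\mu t}v)\ge c\big(\|e^{-\mu t}v\|_{\mathbb H^s}^2+\mu^s\|e^{-\mu t}v\|^2\big)\qquad(\mu\ge\mu_0). \tag{2.5}
$$

Multiplication by $e^{-\mu t}$ is an automorphism of $X$. The first assertion therefore follows from the Lax–Milgram theorem.

Now put $v_\delta=1_{\{t<\delta\}}v$ and $\mu=1/\delta$, and test (2.2) with $e^{-2\mu t}v_\delta$. By causality, $v$ may be replaced by $v_\delta$ on the left. Then (2.5) gives $c\delta^{-s}\|v_\delta\|^2\le\|F\|_{L^2(t<\delta)}\|v_\delta\|$, and (2.3) gives (2.4). ∎

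**Lemma 2.2.** *Let $b=0$.*

*(i) Let $\kappa\ge0$ and $w\in X$. If $\mathcal B(w,\varphi)+\kappa(w,\varphi)\ge0$ for all $0\le\varphi\in X$, then $w\ge0$.*

*(ii) For $f=f_*$, the solution satisfies $v>0$ a.e. in $Q^\circ=(\operatorname{int}\overline\Omega)\times(0,T)$.*

*Proof.* (i) Take $\varphi=e^{-2\mu_0t}w^-$. Since $(w^+,\varphi)=0$ and $P_\tau$ preserves positivity, (2.1) gives $\mathcal B(w^+,\varphi)\le0$. Hence $\mathcal B(w^-,\varphi)\le0$, and $w^-=0$ by (2.5).

(ii) The heat kernel is positive, and the pulses of $f_*$ accumulate at $t=0$. So $F\geq0$ everywhere and $F>0$ in $Q^\circ$. For $\kappa>0$, use (2.5) and Lax–Milgram to find $w_\kappa\in X$ with

$$
\mathcal B(w_\kappa,\varphi)+\kappa(w_\kappa,\varphi)=(F,\varphi)\quad\text{for all }\varphi\in X.
$$

By (i), $w_\kappa\ge0$. Since $\mathcal B(v-w_\kappa,\varphi)=\kappa(w_\kappa,\varphi)$, part (i) also gives $w_\kappa\le v$.

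Testing with $e^{-2\mu_0t}w_\kappa$ gives

$$
\|w_\kappa\|_{\mathbb H^s}^2+\kappa\|w_\kappa\|^2\le C\|w_\kappa\|.
$$

So $\kappa w_\kappa$ is bounded in $L^2$, and $w_\kappa\to0$ in $\mathbb H^s$ as $\kappa\to\infty$. Taking $\varphi\in C_c^\infty(Q^\circ)$, we find that $\kappa w_\kappa\to F$ weakly in $L^2(Q^\circ)$. Every $w_\kappa$ vanishes on $N=Q^\circ\cap\{v=0\}$. Hence $\int_NF=0$, and $N$ is a null set. ∎

## 3. One time window sees every earlier time slice

From here through Section 6, all coefficient matrices are Lipschitz.

**Lemma 3.1.** *Let $A_1=A_2$ on an open set $O$, and let $I$ be a bounded open interval. Suppose that $u_1,u_2\in\mathbb H^s$ vanish on $O\times I$, and that $\mathcal H_1^su_1=\mathcal H_2^su_2$ there. Then, for a.e. $r<\sup I$,*

$$
e^{-\tau L_1}u_1(r)=e^{-\tau L_2}u_2(r)\ \text{ on }O\quad\text{for all }\tau>0.
$$

*Proof.* Fix a ball $B\Subset O$ and an open interval $J\Subset I$. Set

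$$
D(\tau)=(P^1_\tau u_1-P^2_\tau u_2)|_{B\times J}.
$$

This is bounded and continuous with values in $L^2(B\times J)$. If $t\in J$ and $\tau<\operatorname{dist}(J,\partial I)$, then $u_j(t-\tau)$ vanishes on $O$. So (1.6) gives $\|D(\tau)\|\le Ce^{-c/\tau}$, and the integrals

$$
M_k=\int_0^\infty D(\tau)\,\tau^{-1-s-k}\,d\tau\in L^2(B\times J),\qquad k=0,1,2,\dots
$$

converge. By (2.1) and the hypothesis, $M_0=0$.

Let $\varphi\in C_c^\infty(B\times J)$. The function $\varphi'=(-\partial_t+L_j)\varphi$ lies in $L^2(B\times J)$ and does not depend on $j$. We have $\frac d{d\tau}(D(\tau),\varphi)=-(D(\tau),\varphi')$. Integration by parts in $\tau$ gives

$$
(M_k,\varphi')=-(1+s+k)(M_{k+1},\varphi).
$$

By induction, $M_k=0$ for all $k$.

Thus $\sigma^{s-1}(D(1/\sigma),\varphi)$ is integrable on $(0,\infty)$, decays exponentially, and has all moments zero. Its Fourier transform is analytic in a strip and vanishes to infinite order at $0$. Hence $D\equiv0$.

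Exhaust $O\times I$ by countably many sets $B\times J$, substitute $r=t-\tau$, and apply Fubini's theorem. For a.e. $r<\sup I$, the claimed identity holds for a.e. $\tau$ in the nonempty interval $(I-r)\cap(0,\infty)$. Both sides are analytic in $\tau>0$, so it holds for all $\tau>0$. ∎

## 4. Domains of influence for Lipschitz coefficients

Let $d$ be the Riemannian distance of the metric $g=A^{-1}$. It is comparable to the Euclidean distance. Write $|\xi|_A^2=A\xi\cdot\xi$ and $E^r=\{x:d(x,E)<r\}$.

**Proposition 4.1.** *For every nonempty open set $E$ and every $0<r\le\infty$,*

$$
\overline{\operatorname{span}}\{\cos(t\sqrt L)\phi:\ \phi\in L^2(E),\ |t|<r\}=L^2(E^r).
$$

This is a form of Tataru's theorem [Ta], and a Lipschitz version is also used in [HL]. We do not claim the statement as new. Since the exact regularity matters here, we give a direct proof. It starts from a Carleman estimate for the heat equation.

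**Lemma 4.2.** *Let $A(0)=I$ and $L_\delta=-\operatorname{div}(A(\delta x)\nabla)$. Let $k,l$ be constants with $\gamma:=\frac12\big(k^2(k^2-1)^2-l\big)>0$. Put*

$$
p(x)=k^2(1+x_1)^2-l,\qquad \omega=|x|^2+(\tau-1)^2,\qquad \Psi=\frac{p(x)}{4\tau}-\rho\,\omega .
$$

*There is $\rho\in(0,\frac12)$ such that, for $0<\delta\le\rho$ and all small $h>0$,*

$$
h^{1/2}\|e^{\Psi/h}z\|\le C\|e^{\Psi/h}(h\partial_\tau+h^2L_\delta)z\|
$$

*for every $z\in C^1(\mathbb R_\tau;H^2(\mathbb R^n))$ with compact support in $\{\omega<\rho^2\}$.*

*Proof.* In this proof write $A$ for $A(\delta\,\cdot)$. Then $A-I$ and $\nabla A$ are $O(\rho)$ on the support of $z$. Put $y=e^{\Psi/h}z$ and

$$
\nu=\partial_\tau\Psi+|\nabla\Psi|_A^2,\qquad \beta=2A\nabla\Psi,\qquad S=h^2L_\delta-\nu,\qquad Z=\partial_\tau+\beta\cdot\nabla .
$$

Then

$$
e^{\Psi/h}(h\partial_\tau+h^2L_\delta)z=Sy+hZy+\tfrac h2(\operatorname{div}\beta)y. \tag{4.1}
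$$

Let $\xi=h\nabla y$. Integration by parts gives, with summation over repeated indices,

$$
2(Sy,Zy)=\iint\Big[2A_{ij}(\partial_j\beta_m)\xi_i\xi_m-\operatorname{div}(A_{ij}\beta)\,\xi_i\xi_j+(Z\nu+\nu\operatorname{div}\beta)\,y^2\Big]dx\,d\tau .
$$

Only first derivatives of $A$ occur. Up to errors $O(\rho)$, the coefficients may therefore be computed with $A=I$ and $\Psi=p/4\tau$, at the point $(x,\tau)=(0,1)$. For that choice,

$$
\beta=\frac{k^2(1+x_1)}{\tau}e_1,\qquad \nu=\frac{k^2(k^2-1)(1+x_1)^2+l}{4\tau^2}.
$$

Let $\nu_0$ be the value of this last expression at $(0,1)$. At that point, $\operatorname{div}\beta=k^2$ and $Z\nu=-2\nu_0+\frac12k^4(k^2-1)=\gamma$. Therefore

$$
\begin{aligned}
2(Sy,Zy)&=2k^2\|\xi_1\|^2+\gamma\|y\|^2-k^2\big(\|\xi\|^2-\nu_0\|y\|^2\big)+O(\rho)\big(\|\xi\|^2+\|y\|^2\big),\\
(Sy,y)&=\|\xi\|^2-\nu_0\|y\|^2+O(\rho)\big(\|\xi\|^2+\|y\|^2\big).
\end{aligned}
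$$

For small $\rho$, the second line gives $\|\xi\|^2\le C(\|Sy\|\|y\|+\|y\|^2)$. The two lines together then give $2(Sy,Zy)\ge\frac\gamma2\|y\|^2-C\|Sy\|\|y\|$. Hence

$$
\|Sy+hZy\|^2\ge\|Sy\|^2+2h(Sy,Zy)\ge\big(\tfrac\gamma2h-Ch^2\big)\|y\|^2.
$$

The last term in (4.1) has norm $O(h)\|y\|$, and is absorbed for small $h$. ∎

Now let $v\in\bigcap_mD(L^m)$ and $u(\cdot,t)=\cos(t\sqrt L)v$. The function $u$ is even in $t$. It is bounded in $H^2$, as is each of its time derivatives. Define the arrival time

$$
\alpha(x)=\inf\{t\ge0:(x,t)\in\operatorname{supp}u\}\in[0,\infty].
$$

It is lower semicontinuous, and the infimum is attained when it is finite.

**Lemma 4.3.** *Let $\psi$ be smooth, with $\psi\le\alpha^2$ near $x_0$ and $\psi(x_0)=\alpha(x_0)^2$. Then $|\nabla\psi(x_0)|_A\le2\alpha(x_0)$.*

*Proof.* Suppose not. After an affine change of variables, $x_0=0$, $A(0)=I$ and $\nabla\psi(0)=\kappa e_1$, where $\kappa>2\alpha_0$ and $\alpha_0=\alpha(0)$. Let $B=\{|x|<\frac12\}$, and let $\delta>0$ be small.

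*Step 1: rescaling.* Suppose first that $\alpha_0>0$. Put $k=\kappa/(2\alpha_0)>1$, $l=0$, and

$$
u_\delta(x,t)=u\big(\delta x,\ \alpha_0+\delta(t-k)\big).
$$

Near $0$ we have $\alpha(x)\ge\sqrt{\psi(x)}\ge\alpha_0+kx_1-C|x|^2$. So a point of $\operatorname{supp}u_\delta$ in $B\times[0,\infty)$ satisfies $t\ge k(1+x_1)-C\delta\ge\frac14$.

Suppose next that $\alpha_0=0$. Put $k=2$, $l=4$, and $u_\delta(x,t)=u(\delta x,\delta t)$. If $\kappa/\delta\ge10$, a point of $\operatorname{supp}u_\delta$ in $B\times[0,\infty)$ satisfies

$$
t^2\ge\frac\kappa\delta\,(x_1-C\delta)_+\ge(8+4x_1)(x_1-C\delta).
$$

In this case $p(x)=(8+4x_1)x_1$.

In both cases $\gamma>0$, $(\partial_t^2+L_\delta)u_\delta=0$, and $\partial_tu_\delta(\cdot,0)=0$ on $B$. Moreover, with $C_0$ independent of $\delta$,

$$
t^2\ge p(x)-C_0\delta\ \text{ on }\operatorname{supp}u_\delta\cap(B\times[0,\infty)),\qquad \big(0,\sqrt{p(0)}\big)\in\operatorname{supp}u_\delta. \tag{4.2}
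$$

Take $\rho$ from Lemma 4.2. Fix a small $\delta\le\rho$ with $C_0\delta\le\rho^3/2$. From now on constants may depend on $\delta$.

*Step 2: improved decay of a heat solution.* Define

$$
w(x,\tau)=\tau^{-1/2}\int_0^\infty e^{-t^2/4\tau}u_\delta(x,t)\,dt .
$$

Two integrations by parts show that $(\partial_\tau+L_\delta)w=0$ in $B\times(0,\infty)$. By (4.2), on the support of the integrand the factor $e^{(p-C_0\delta-t^2)/4\tau}$ is at most $\min\{1,e^{(\sup_Bp-t^2)/4\tau}\}$. Minkowski's inequality gives

$$
\big\|e^{(p-C_0\delta)/4\tau}\big(|w|+|\nabla w|\big)(\cdot,\tau)\big\|_{L^2(B)}\le C\tau^{-1/2}\qquad(0<\tau\le1). \tag{4.3}
$$

The function $w_h(x,\tau)=w(x,h\tau)$ is annihilated by $h\partial_\tau+h^2L_\delta$. Take $\zeta\in C_c^\infty(\{\omega<\rho^2\})$ equal to $1$ on $\{\omega\le\rho^2/2\}$. On the support of the derivatives of $\zeta$,

$$
\Psi\le\frac{p-C_0\delta}{4\tau}-\frac{\rho^3}4 .
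$$

Also, $|(h\partial_\tau+h^2L_\delta)(\zeta w_h)|\le Ch(|w_h|+|\nabla w_h|)$ there, and the left side vanishes elsewhere. So Lemma 4.2 and (4.3) give

$$
\|e^{\Psi/h}\zeta w_h\|\le Ce^{-\rho^3/4h}.
$$

Choose a ball $B'$ about $0$ and a number $\tau_1>1$ such that $\zeta=1$ and $\Psi\ge p(0)/4-\rho^3/8$ on $B'\times[1,\tau_1]$. With $\theta=p(0)+\rho^3/2>0$, we obtain for small $h$

$$
\int_h^{\tau_1h}\|w(\tau)\|_{L^2(B')}\,d\tau\le Che^{-\theta/4h}.
$$

Summing over $h=\tau_1^{-j}$ yields

$$
\int_0^1e^{\theta/4\tau}\|w(\tau)\|_{L^2(B')}\,d\tau<\infty. \tag{4.4}
$$

*Step 3: back to the wave.* Let $\phi\in L^2(B')$. Put $y(t)=(u_\delta(t),\phi)$, a bounded smooth function, and $G(\lambda)=\int_0^\infty e^{-\lambda t^2}y(t)\,dt$. We have $|G(\lambda)|\le C\lambda^{-1/2}$, and $G(1/4\tau)=\tau^{1/2}(w(\tau),\phi)$. So (4.4) shows that $\int_0^\infty e^{z\lambda}G(\lambda)\,d\lambda$ is holomorphic for $\operatorname{Re}z<\theta$. For $\operatorname{Re}z<0$ it equals

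$$
\int_0^\infty\frac{y(t)}{t^2-z}\,dt .
$$

This Cauchy integral is holomorphic off $[0,\infty)$, and its jump at $z=t^2>0$ is $\pi i\,y(t)/t$. Hence $y=0$ on $(0,\sqrt\theta)$.

So $u_\delta=0$ on $B'\times(0,\sqrt\theta)$. When $\alpha_0=0$, evenness extends this to $B'\times(-\sqrt\theta,\sqrt\theta)$. Since $\theta>p(0)$, both cases contradict the second statement in (4.2). ∎

*Proof of Proposition 4.1.* It suffices to treat $r<\infty$.

The inclusion $\subset$ is finite propagation speed. Indeed, $|\nabla d(\cdot,E)|_A\le1$ a.e. So for a finite energy wave $u$ and a smooth nondecreasing cutoff $\eta$, the weighted energy $\int\eta(d(x,E)-t)\,(u_t^2+|\nabla u|_A^2)\,dx$ is nonincreasing in $t$. Apply this to data in $C_c^\infty(E)$, with $\eta$ vanishing exactly on $(-\infty,0]$.

For the reverse inclusion, let $v$ be orthogonal to the span. This means that $\cos(t\sqrt L)v=0$ on $E$ for $|t|<r$. We must show that $v=0$ on $E^r$. Replace $v$ by $\int\eta_\epsilon(t)\cos(t\sqrt L)v\,dt$, with $\eta_\epsilon$ an even mollifier supported in $(-\epsilon,\epsilon)$, and replace $r$ by $r-\epsilon$. This reduces us to the case $v\in\bigcap_mD(L^m)$. Then $\alpha\ge r$ on $E$.

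For $0<\epsilon<r$ put $\tilde\alpha=\min\{\sqrt{\alpha^2+\epsilon^2},\,r\}$. We claim that

$$
|\nabla\psi(x_0)|_A\le1\quad\text{whenever a smooth }\psi\text{ touches }\tilde\alpha\text{ from below at }x_0. \tag{4.5}
$$

If $\tilde\alpha(x_0)=r$, then $\psi$ has a local maximum at $x_0$ and its gradient vanishes. Otherwise apply Lemma 4.3 to $\psi^2-\epsilon^2$.

We deduce that $\tilde\alpha$ is $1$-Lipschitz for $d$, by the usual subgradient argument (compare [CSW]). Fix $M>1$, and put $N_y(x)=|x-y|_{g(y)}$. There is $\varrho>0$, independent of $y$, such that $M|\nabla N_y(x)|_{A(x)}>1$ whenever $0<N_y(x)<\varrho$. The lower semicontinuous function

$$
\tilde\alpha+\frac{MN_y}{1-N_y/\varrho}
$$

attains its minimum on $\{N_y<\varrho\}$. By (4.5), it can do so only at $y$. Thus

$$
\tilde\alpha(y)-\tilde\alpha(x)\le\frac{MN_y(x)}{1-N_y(x)/\varrho}\quad\text{if }N_y(x)<\varrho .
$$

Sum this along finer and finer partitions of a $C^1$ curve, and then let $M\downarrow1$. This proves the Lipschitz bound.

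Letting $\epsilon\to0$, we get $\alpha(x)\ge r-d(x,E)>0$ on $E^r$. So $v=u(\cdot,0)$ vanishes on $E^r$. ∎

**Corollary 4.4.** *Let $v\in L^2(\mathbb R^n)$. If $e^{-\tau L}v=0$ on a nonempty open set $E$ for all $\tau>0$, then $v=0$.*

*Proof.* For $\phi\in L^2(E)$, the spectral measure of the pair $(v,\phi)$ has zero Laplace transform, so it vanishes. Hence $v$ is orthogonal to every $\cos(t\sqrt L)\phi$. Apply Proposition 4.1 with $r=\infty$. ∎

## 5. Proof of Theorem 3

Geodesics of a Lipschitz metric may branch. So we cannot use the usual argument that distances from an open set separate all points. We use a substitute at small scales and iterate it. In this section, balls are taken with respect to $d$.

**Lemma 5.1.** *There is $\rho_0>0$ with the following property. If $p\in\mathbb R^n$, $\rho\le\rho_0$, and $x\ne x'$ lie in $\overline{B(p,2\rho)}$, then $d(z,x)\ne d(z,x')$ for some $z\in B(p,\rho)$.*

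*Proof.* Put $h=x'-x$, and let $z\in B(p,\rho)$. Let $\gamma:[0,1]\to\mathbb R^n$ be a shortest curve from $z$ to $x$ with constant speed. Then $|\dot\gamma|+|\gamma-p|+|h|\le C\rho$. The curve $\gamma(t)+th$ joins $z$ to $x'$. Since $g$ is Lipschitz,

$$
d(z,x')^2\le\int_0^1g_{\gamma+th}(\dot\gamma+h,\dot\gamma+h)\,dt=d(z,x)^2+\int_0^1g_p(2\dot\gamma+h,h)\,dt+O(\rho^2|h|).
$$

The last integral equals $g_p(x+x'-2z,h)$. Exchanging $x$ and $x'$ gives the opposite inequality, so

$$
d(z,x')^2-d(z,x)^2=g_p(x+x'-2z,h)+O(\rho^2|h|).
$$

Suppose the left side vanishes at $z=p$ and at $z=p+c\rho h/|h|$, where $c>0$ is a fixed small constant. Subtraction gives $\rho|h|\le C\rho^2|h|$. This is false for small $\rho$. ∎

**Step 1: a unitary operator.** Let $\phi,\psi\in L^2(V)$. The spectral measures of the pair $(\phi,\psi)$ for $L_1$ and for $L_2$ have the same Stieltjes transform, so they agree. Hence, for bounded Borel functions $F_i$ and $\phi_i\in L^2(V)$, the map

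$$
U:\ \sum_iF_i(L_1)\phi_i\longmapsto\sum_iF_i(L_2)\phi_i
$$

is well defined and isometric. Its domain and range are dense by Proposition 4.1. So $U$ extends to a unitary operator with $UL_1=L_2U$, and $U$ is the identity on $L^2(V)$.

For Borel sets, write $E_1\leftrightarrow E_2$ if $UL^2(E_1)=L^2(E_2)$, or equivalently $U1_{E_1}=1_{E_2}U$. This relation is preserved by complements and countable unions. For nonempty open sets, Proposition 4.1 gives

$$
E_1\leftrightarrow E_2\quad\Longrightarrow\quad E_1^r\leftrightarrow E_2^r\ \text{ for all }r>0, \tag{5.1}
$$

where $E_j^r$ is formed with the distance $d_j$.

**Step 2: paired points.** Write $x_1\sim x_2$ if $B_1(x_1,r)\leftrightarrow B_2(x_2,r)$ for all $r>0$. We use the following criterion.

> (∗) Suppose $E_{j,m}$ are open neighbourhoods of $x_j$ whose diameters tend to $0$ as $m\to\infty$, and $E_{1,m}\leftrightarrow E_{2,m}$. Then $x_1\sim x_2$.

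Indeed, for $r'<r$ and large $m$, (5.1) gives

$$
UL^2(B_1(x_1,r'))\subset L^2(E_{2,m}^{r'})\subset L^2(B_2(x_2,r)).
$$

Let $r'\uparrow r$, and argue symmetrically for $U^{-1}$. This proves (∗). In particular, $x\sim x$ for every $x\in V$.

The spaces $L^2(B_j(x,r))$ and $L^2(B_j(y,r))$ are orthogonal exactly when $2r\le d_j(x,y)$. So $x_1\sim x_2$ and $y_1\sim y_2$ imply $d_1(x_1,y_1)=d_2(x_2,y_2)$. Thus $\sim$ is the graph of a bijective isometry $\Phi:Y_1\to Y_2$ between subsets of $\mathbb R^n$, with $V\subset Y_j$ and $\Phi|_V=\mathrm{id}$.

**Step 3: every point is paired.** Fix $p\in V$. Fix $\rho$ so small that $B_j(p,\rho)\subset V$ for $j=1,2$, and that Lemma 5.1 applies to both metrics. Call a pair $p_1\sim p_2$ *good* if $B_j(p_j,\rho)\subset Y_j$ for $j=1,2$. The pair $(p,p)$ is good. We claim that every good pair satisfies

$$
D_j:=B_j(p_j,2\rho)\subset Y_j,\qquad j=1,2. \tag{5.2}
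$$

Let $z_{1,0}=p_1,z_{1,1},z_{1,2},\dots$ be dense in $B_1(p_1,\rho)$. Then the points $z_{2,k}=\Phi(z_{1,k})$ are dense in $B_2(p_2,\rho)$. Give $\mathbb R^{\mathbb N}$ the product topology, with coordinates $\omega_0,\omega_1,\dots$. Define continuous maps

$$
R_j:\mathbb R^n\to\mathbb R^{\mathbb N},\qquad R_j(x)=\big(d_j(z_{j,k},x)\big)_{k\ge0}.
$$

By Lemma 5.1, $R_j$ is injective on the compact set $\overline{D_j}$. So it is a homeomorphism of $\overline{D_j}$ onto its image.

The Borel sets $S$ with $R_1^{-1}(S)\leftrightarrow R_2^{-1}(S)$ form a $\sigma$-algebra. It contains each set $\{\omega_k<r\}$, because $z_{1,k}\sim z_{2,k}$. Hence it contains all Borel sets.

Let $x\in D_1$. Let $S_m\subset\{\omega_0<2\rho\}$ be a decreasing basis of open neighbourhoods of $R_1(x)$, and put $E_{j,m}=R_j^{-1}(S_m)\subset D_j$. The set $E_{1,m}$ is open and nonempty, and $E_{1,m}\leftrightarrow E_{2,m}$. So $E_{2,m}$ is nonempty too. By compactness, $R_1(x)=R_2(y)$ for some $y\in\overline{D_2}$.

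The sets $E_{1,m}$ and $E_{2,m}$ are then open neighbourhoods of $x$ and $y$. Their diameters tend to zero, because the inverses of $R_j|_{\overline{D_j}}$ are continuous. By (∗), $x\sim y$. Thus $D_1\subset Y_1$, and (5.2) follows by symmetry.

By (5.2), every point at distance less than $\rho$ from $p_j$ again belongs to a good pair. Any point can be reached from $p$ in finitely many such steps. So $Y_1=Y_2=\mathbb R^n$. Therefore $\Phi$ is an isometry of $(\mathbb R^n,d_1)$ onto $(\mathbb R^n,d_2)$, and in particular it is bi-Lipschitz.

**Step 4: $U$ is composition with $\Phi^{-1}$.** Balls generate the Borel sets, so $E\leftrightarrow\Phi(E)$ for every Borel set $E$. Hence there is a function $m\in L^2_{\rm loc}$ such that $U1_E=m1_{\Phi(E)}$ for all bounded $E$. Unitarity gives $\int_{\Phi(E)}m^2=|E|$, so $m$ is bounded. By density,

$$
Uv=m\cdot(v\circ\Phi^{-1})\quad\text{for all }v\in L^2.
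$$

In the identity $e^{-\tau L_2}U1_E=Ue^{-\tau L_1}1_E$, let $E\uparrow\mathbb R^n$. Dominated convergence and $e^{-\tau L_1}1=1$ give $e^{-\tau L_2}m=m$. Letting $\tau\to\infty$ in (1.7) shows that $m$ is constant. Since $m=1$ on $V$,

$$
Uv=v\circ\Phi^{-1},\qquad |\det D\Phi|=1\ \text{ a.e.} \tag{5.3}
$$

**Step 5: regularity.** At every point of differentiability, the isometry $\Phi$ satisfies

$$
(g_2\circ\Phi)(\partial_i\Phi,\partial_j\Phi)=(g_1)_{ij}. \tag{5.4}
$$

This is the last identity in (1.2). The operator $U^{-1}$ maps $D(L_2)=H^2$ to $D(L_1)=H^2$. Applying it to cut-off coordinate functions gives $\Phi\in H^2_{\rm loc}$.

Put $\Gamma_{kij}=(g_2\circ\Phi)(\partial_k\partial_i\Phi,\partial_j\Phi)$, which is symmetric in $k$ and $i$. Differentiating (5.4) shows that $\Gamma_{kij}+\Gamma_{kji}$ is bounded. Hence so is

$$
2\Gamma_{kij}=(\Gamma_{kij}+\Gamma_{kji})+(\Gamma_{ikj}+\Gamma_{ijk})-(\Gamma_{jki}+\Gamma_{jik}).
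$$

Thus $D^2\Phi\in L^\infty$. The determinant of $D\Phi$ is now continuous and equals $1$ on $V$. By (5.3) it equals $1$ everywhere. ∎

## 6. Proofs of Theorems 1 and 2

Let $u_j=f_*+v_j$ be the solution for the $j$th system. Steps 1–3 below are also valid with drifts. The pulse $\chi_k$ is supported in $(\delta_{k+1},\delta_k)$. By (1.4) and (2.4), for large $k$,

$$
\sum_{i>k}a_i\le C\delta_k^2a_k,\qquad \|v_j\|_{L^2(t<\delta_k)}\le C\delta_k^{s_j}a_k. \tag{6.1}
$$

### Proof of Theorem 1

**Step 1: reduction of (a) to (b).** We show that $\Lambda f_*$ on $W\times(0,\varepsilon)$ determines $s$ and $A|_W$. Drop the index $j$. Fix a term $\phi$ of the sequence $(\phi_k)$, and fix $\psi\in C_c^\infty(W)$. Let $k\to\infty$ through the indices with $\phi_k=\phi$. We split $\mathcal E(u,\psi\chi_k)$ into four parts.

The pulses with index $i<k$ contribute nothing, by causality.

For the pulses with $i>k$, use $|\lambda+i\sigma|^s\le\lambda^s+|\sigma|^s$. This gives $|\mathcal E(w,\psi\chi_k)|\le C\delta_k^{-s}\|w\|$ for all $w\in\mathbb H^s$. By (6.1), these pulses contribute $O(\delta_k^{2-s}a_k)$.

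By (2.1), (1.6) and (6.1), the contribution of $v$ has modulus at most

$$
C\|v\|_{L^2(t<\delta_k)}\int_0^{\delta_k}e^{-c/\tau}\tau^{-1-s}\,d\tau=O(\delta_k^2a_k).
$$

Finally, by the unitary Fourier transform in $t$, the $k$th pulse contributes $a_k\delta_k^{-s}(m_s(\delta_kL)\phi,\psi)$, where

$$
m_s(\lambda)=\int_{\mathbb R}(\lambda+i\sigma)^s|\hat\chi(\sigma)|^2\,d\sigma .
$$

The function $m_s$ is real, because $|\hat\chi|^2$ is even. It is $C^1$ on $[0,\infty)$ with bounded derivative, because $|\sigma|^{s-1}|\hat\chi|^2$ is integrable. Moreover,

$$
m_s(0)=\cos\tfrac{\pi s}2\int|\sigma|^s|\hat\chi|^2\,d\sigma>0,\qquad m_s'(0)=s\sin\tfrac{\pi s}2\int|\sigma|^{s-1}|\hat\chi|^2\,d\sigma>0 .
$$

Since $\phi\in D(L)$, dominated convergence in the spectral integral gives

$$
a_k^{-1}\langle\Lambda f_*,\psi\chi_k\rangle=\delta_k^{-s}\Big[m_s(0)(\phi,\psi)+\delta_k\,m_s'(0)(L\phi,\psi)+o(\delta_k)\Big].
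$$

With $\psi=\phi$, the growth rate determines $s$. The second term then determines $(L\phi,\psi)$.

So under the hypothesis of (a), $s_1=s_2$. By density, $\int(A_1-A_2)\nabla\phi\cdot\nabla\phi=0$ for all $\phi\in H^1_0(W)$. Let $\eta\in C_c^\infty(W)$ and $\xi\in\mathbb R^n$. Add the identities for $\eta\cos(x\cdot\xi)$ and $\eta\sin(x\cdot\xi)$, and subtract the one for $\eta$. This gives $\int\eta^2(A_1-A_2)\xi\cdot\xi=0$. Hence $A_1=A_2$ on $W$, and the hypotheses of (b) hold with $V=W'=W$.

From now on we assume the hypotheses of (b).

**Step 2: separating $A$ from the lower order terms.** Consider the closed subspace

$$
\mathcal R=\{(w_1,w_2)\in L^2\times L^2:\ e^{-\tau L_1}w_1=e^{-\tau L_2}w_2\text{ on }W'\text{ for all }\tau>0\}.
$$

Both $u_j$ vanish on $W'\times(T-\varepsilon,T)$. By Lemma 3.1,

$$
(u_1(r),u_2(r))\in\mathcal R\quad\text{for a.e. }r<T. \tag{6.2}
$$

Integrate this against $a_k^{-1}\chi_k(r)$. By (6.1),

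$$
a_k^{-1}\int u_j(r)\chi_k(r)\,dr=\phi_k+O_{L^2}(\delta_k^s).
$$

Every term $\phi$ of the sequence occurs infinitely often, so $(\phi,\phi)\in\mathcal R$. By density, $(\phi,\phi)\in\mathcal R$ for all $\phi\in L^2(W)$.

**Step 3: recovery of $A$.** Fix $\lambda>0$, and put $K=(L_1+\lambda)^{-1}-(L_2+\lambda)^{-1}$. For every $\phi\in L^2$, the function $K\phi$ solves $(L_1+\lambda)K\phi=0$ in $V$.

Let $\phi\in L^2(W)$. Step 2 and the Laplace transform give $K\phi=0$ on $W'$. By unique continuation, $K\phi=0$ on $V$. Since $K$ is symmetric, $K\psi=0$ on $W$ for every $\psi\in L^2(V)$. Unique continuation again gives $K\psi=0$ on $V$.

Theorem 3 now provides $\Phi$ satisfying (1.2). Let $Uw=w\circ\Phi^{-1}$, acting in the space variable. Since $UL_1=L_2U$ and $\Phi|_V=\mathrm{id}$, we have $(w,Uw)\in\mathcal R$ for every $w$. By Corollary 4.4, $(0,w)\in\mathcal R$ only if $w=0$. So $\mathcal R$ is the graph of $U$. Since $Uf_*=f_*$, (6.2) gives

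$$
v_2=Uv_1. \tag{6.3}
$$

Note also that $U$ is an automorphism of $\mathbb H^s$, and that

$$
\langle\mathcal H_2^sUu,U\varphi\rangle=\langle\mathcal H_1^su,\varphi\rangle\quad\text{for all }u,\varphi\in\mathbb H^s. \tag{6.4}
$$

**Step 4: recovery of $\Omega$ and $q$.** Here we use $b_j=0$. By Lemma 2.2(ii), $\operatorname{supp}v_j=\overline{\Omega_j}\times[0,T]$. So (6.3) gives $\Phi(\overline{\Omega_1})=\overline{\Omega_2}$, and hence $UX_1=X_2$.

Test the two equations (2.2) with $\varphi$ and $U\varphi$ respectively, and subtract. By (6.3) and (6.4),

$$
\big((q_1-q_2\circ\Phi)v_1,\varphi\big)=0\quad\text{for all }\varphi\in C_c^\infty(Q_1^\circ).
$$

Since $v_1>0$ a.e. in $Q_1^\circ$, we get $q_1=q_2\circ\Phi$ there. Both sides vanish outside $Q_1^\circ$. This proves (1.3).

Finally, let $A_j=\gamma_jI$. Taking determinants in (1.2) gives $\gamma_2\circ\Phi=\gamma_1$, so $D\Phi$ is orthogonal. Then $\Phi$ is a Euclidean isometry fixing an open set pointwise, and so $\Phi=\mathrm{id}$. ∎

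### Proof of Theorem 2

The partial sums of (1.4) lie in $C_c^\infty(W\times(0,T))$, and solutions depend continuously on the data. So the hypothesis also holds for $f_*$. Steps 1–3 give $s_1=s_2$, the map $\Phi$, the identity (6.4), and the fact that $\mathcal R$ is the graph of $U$.

Let $f\in C_c^\infty(W\times(0,T))$, with solutions $f+v_j^f$. Apply Lemma 3.1 on an interval $(T-\varepsilon',T)$, with $\varepsilon'\le\varepsilon$, that lies beyond the support of $f$. This gives $v_2^f=Uv_1^f$.

We claim that, for either system, the functions $v^f$ are dense in $X$. By Lemma 2.1, a functional annihilating all of them has the form $\mathcal B(\cdot,w)$ with $w\in X$. By (2.2), $\mathcal E(f,w)=0$ for all $f$. Put $\check w(t)=w(-t)$. By (2.1), $\mathcal E(f,w)=\mathcal E(\check w,\check f)$. So

$$
\check w=\mathcal H^s\check w=0\quad\text{on }W\times(-T,0).
$$

Lemma 3.1, applied to the pair $(\check w,0)$, and Corollary 4.4 give $w=0$. This proves the claim.

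It follows that $UX_1=X_2$, and hence $\Phi(\overline{\Omega_1})=\overline{\Omega_2}$. The two equations, (6.4) and density then give

$$
\ell_2(v,\varphi)=\ell_1(v\circ\Phi,\varphi\circ\Phi)\quad\text{for all }v,\varphi\in X_2 .
$$

For $v,\varphi\in C_c^\infty(Q_2^\circ)$ this reads

$$
\iint\Big[\big(b_2-(D\Phi\,b_1)\circ\Phi^{-1}\big)\cdot\nabla v+\big(q_2-q_1\circ\Phi^{-1}\big)v\Big]\varphi\,dx\,dt=0 .
$$

Taking $v=1$ near $\operatorname{supp}\varphi$ identifies the potentials. Taking $v=x_i$ near $\operatorname{supp}\varphi$ then identifies the drifts. The scalar case follows as before. ∎

## 7. Proof of Theorem 4

We use a theorem of Filonov [Fi]. For $n\ge3$ there are a symmetric positive definite matrix field $A$, Hölder continuous of every order less than one, a number $\lambda>0$ and a nonzero $e\in C_c^\infty(\mathbb R^n)$ such that $-\operatorname{div}(A\nabla e)=\lambda e$.

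Translate, dilate, and modify $A$ away from $\operatorname{supp}e$. We may then assume that $\operatorname{supp}e$ and $\operatorname{supp}(A-I)$ lie in a compact set $K\subset\Omega$. Section 2 applies to this $A$. Let $u=f_*+v$ be the solution with zero potential.

We first bound $u$ from below. Take $\eta(x,t)=\eta_1(x)\eta_2(t)$, where $\eta_1\in C_c^\infty(\Omega)$ equals $1$ near $K$, and $\eta_2\in C_c^\infty((T/4,2T))$ equals $1$ on $[T/2,T]$. Then $\mathcal H\eta=(\partial_t-\Delta)\eta$ is bounded, so $|\eta-P_\tau\eta|\le C\min(\tau,1)$. Hence $\mathcal H^s\eta$ is bounded, and it vanishes for $t<T/4$.

The Gaussian lower bound gives $F\ge c>0$ on $\overline\Omega\times[T/4,T]$. So for small $c_0>0$ we have $F\ge c_0\mathcal H^s\eta$ on $\overline\Omega\times[0,T]$. By causality, Lemma 2.2(i) applies to $v-c_01_{\{t<T\}}\eta$. It gives

$$
u\ge c_0\quad\text{a.e. on }K\times(T/2,T).
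$$

Now take $0\ne\theta\in C_c^\infty((T/2,T))$, and put $z(x,t)=e(x)\theta(t)\in X$. Scale $\theta$ so that $|z|\le c_0/2$. The function

$$
\mathcal H^sz=e\cdot(\partial_t+\lambda)^s\theta
$$

is bounded and is supported in $K\times[T/2,\infty)$. Define

$$
q=-\frac{\mathcal H^sz}{u+z}\ \text{ on }K\times(T/2,T),\qquad q=0\ \text{ elsewhere}.
$$

Then $q$ is bounded, and $u+z$ solves (1.1) with potential $q$ and datum $f_*$. Since $z\ne0$, uniqueness in Lemma 2.1 forces $q\ne0$. Outside $K\times\mathbb R$ we have $\mathcal H^s(u+z)=\mathcal H^su$. So the two measurements agree in the whole exterior. ∎
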